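\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\To}{T_c^0}
\newcommand{\dT}{\Delta T_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\Qop}{\hat{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Effects of Contact and Dipolar Interactions on Bose-Einstein Condensation beyond Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contact interactions shift the condensation temperature of a dilute Bose gas linearly in $a/\lambda$, the ratio of the scattering length to the thermal wavelength. The coefficient is non-perturbative in a homogeneous gas and is given by mean-field theory in a harmonic trap. We extend the beyond-mean-field theory to atoms that also carry aligned dipoles, of relative strength $\eps$. For every $0\le\eps<1$ we find the leading correction to the linear shift in a trap; for a spherical trap it is $45.86\,(1+4\eps^2/5)(a/\lambda)^2\ln(\lambda/a)$. Near $\eps=1$ the transition can be located analytically, and it is first order. At $\eps=1$ the homogeneous shift is $1.369\,(a/\lambda)^{1/2}-1.25\,a/\lambda$, and the shift in any harmonic trap exceeds its mean-field value by $1.044\,a/\lambda$ to leading order.
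\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How far do weak interactions move the onset of Bose-Einstein condensation (BEC), and what kind of transition do they leave? For contact interactions the accepted answers are reviewed by Smith \cite{Smith:2016}. Let $x_0=a/\lambda_0$, where $a$ is the scattering length and $\lambda_0$ is the thermal wavelength at the ideal-gas transition temperature $\To$. The transition is continuous, in the 3D XY class, and
\begin{align}
\dT/\To&\approx1.8\,x_0 &&\text{(homogeneous)},\label{eq:oldU}\\
\dT/\To&=-3.426\,x_0+45.86\,x_0^2\ln(1/x_0)+O(x_0^2) &&\text{(harmonic trap)}.\label{eq:oldT}
\end{align}
The coefficient in Eq.~(\ref{eq:oldU}) comes from simulations of a classical field theory \cite{Baym:1999,Arnold:2001}. In Eq.~(\ref{eq:oldT}) the linear term is a mean-field (MF) effect \cite{Giorgini:1996}. The second-order term was calculated by Arnold and Tom\'a\v{s}ik \cite{Arnold:2001b}, and a beyond-MF shift was observed in Ref.~\cite{Smith:2011}.

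Magnetic atoms also interact through their dipole moments. The relative strength of this interaction is $\eps=a_{\rm dd}/a$, where $a_{\rm dd}$ is the dipolar length, and $\eps=1$ is the MF stability limit of a uniform condensate. Much less is known in this case. The linear MF shift in a trap was derived in Ref.~\cite{Glaum:2007}, and its dependence on the dipole orientation has been measured \cite{Krstajic:2025}. For the homogeneous gas, a recent calculation with a large number of field components found no dipolar contribution at leading order \cite{Ladovrechis:2026}.

In this paper we obtain three results which, to our knowledge, are new.
\begin{enumerate}
\item For every $0\le\eps<1$ and every harmonic trap we find the coefficient of $x_0^2\ln(1/x_0)$ [Eq.~(\ref{eq:traplog})]. Equation~(\ref{eq:oldT}) is the case $\eps=0$.
\item Near $\eps=1$ we calculate the homogeneous shift with no input from simulations. The coefficient in Eq.~(\ref{eq:oldU}) diverges as $(1-\eps)^{-1/2}$ [Eq.~(\ref{eq:window})], and for $1-\eps=O(x_0)$ the shift is proportional to $\sqrt{x_0}$ [Eq.~(\ref{eq:main})]. The transition is then first order.
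\item For $1-\eps=O(x_0)$, MF theory fails in a trap already at linear order, and we calculate the missing term [Eq.~(\ref{eq:trapnear})].
\end{enumerate}

Several ingredients are taken from earlier work. The Bogoliubov free energy goes back to Lee and Yang \cite{Lee:1958} and was extended to dipoles in Refs.~\cite{Lima:2011,Aybar:2019}. S\'anchez-Baena \emph{et al.}\ \cite{Sanchez:2023} pointed out that its thermal part favours high condensate density. Petrov \cite{Petrov:2015} showed that a near cancellation of the MF energy lets the Bogoliubov term dominate in a gas that is still dilute. First-order transitions induced by fluctuations are familiar from gauge theories and superconductors \cite{Coleman:1973}. Thermal instabilities of dipolar gases were studied in Ref.~\cite{Bisset:2011}, and liquid--gas coexistence at nonzero temperature is known for gases with three-body repulsion \cite{Son:2021} and for attractive mixtures \cite{Spada:2023}.

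Our results are asymptotic expansions whose errors are fixed by diagrammatic power counting, as in Ref.~\cite{Arnold:2001b}. They are not mathematical theorems about a microscopic Hamiltonian. Section~\ref{sec:theory} derives the equations of state of the normal and condensed phases. Sections~\ref{sec:mechanism}, \ref{sec:Tc} and \ref{sec:critical} then treat the mechanism of the transition, its temperature, and the behaviour close to it.

\section{Theoretical background}
\label{sec:theory}

We set $\hbar=k_{\rm B}=1$ and write
\[
\beta=1/T,\qquad \lambda=\sqrt{2\pi/mT},\qquad x=a/\lambda,\qquad \D=n\lambda^3,\qquad \Dc=\zeta(3/2).
\]
With $g=4\pi a/m$ we have $\beta g/\lambda^3=2x$. Angular brackets denote an average over directions. The thermodynamic limit is always taken before $x\to0$.

\subsection{Interactions and the local density approximation}

For dipoles along $z$ the low-energy interaction is \cite{Yi:2000}
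\begin{equation}
V(\mathbf q)=g\,v_{\mathbf q},\qquad v_{\mathbf q}=1+2\eps P_2(u)=\delta+3\eps u^2 ,
\label{eq:V}
\end{equation}
where $u=q_z/q$, $P_2$ is the Legendre polynomial, and $\delta=1-\eps$. Here $a$ is the physical $s$-wave scattering length. We neglect losses, and assume that the effective range and the three-body coupling have their natural, non-resonant sizes.

Since $V(\mathbf q)$ has no limit as $\mathbf q\to0$, the Hartree energy depends on the shape of the sample. We define $f(n)$ as the free-energy density of a uniform state with $V(0)=g\delta$, which corresponds to a long cylinder parallel to $z$. A slowly varying profile in an external potential $U$ then has free energy
\begin{equation}
F=\int\dd^3r\,\Big[f(n)+Un+\frac{g\eps}{2}\,n\,\Qop n\Big].
\label{eq:LDA}
\end{equation}
The operator $\Qop$ multiplies each Fourier component by $3u^2$, and the real-space kernel of $\Qop-1$ is $-3P_2(\cos\theta)/(2\pi r^3)$. The local chemical potential is
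\begin{equation}
\mu_{\rm loc}=f'(n)=\mu-U-g\eps\,\Qop n .
\label{eq:muloc}
\end{equation}
We will use three properties of $\Qop$.

(i) Inside a uniformly filled ellipsoid $\Qop n$ is constant. This is our homogeneous gas, and its shape only shifts $\mu$.

(ii) $\Qop$ annihilates modulations that do not depend on $z$. Two phases can therefore coexist as thin columns along $z$ at no dipolar cost, and the usual common-tangent construction applies to $f$.

(iii) $\Qop\ge0$. Once $f$ is replaced by its convex envelope, $F$ is convex and any stationary profile is a global minimum. Condensation therefore starts when $\mu_{\rm loc}$ first reaches its transition value somewhere in the cloud.

\subsection{Normal phase}
\label{sec:normal}

Define $\alpha>0$ by the ideal-gas relation $\D=g_{3/2}(\ee^{-\alpha})$, where $g_{3/2}$ is the polylogarithm. The density deficit is
\begin{equation}
d\equiv\Dc-\D=2\sqrt{\pi\alpha}+\zeta(1/2)\,\alpha+O(\alpha^2).
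\label{eq:d}
\end{equation}
We now show that, for $x^2\lesssim\alpha\ll1$,
\begin{equation}
\beta\mu_{\rm loc}=-\alpha+2x(1+\delta)\D-16\pi Kx^2\ln\frac1\alpha+O(x^2),
\qquad K=1+\frac{13}{20}\,\eps^2 .
\label{eq:normal}
\end{equation}

The Hartree term of the static self-energy $\Sigma(\mathbf k)$ is $g\delta n$, and the isotropic part of the exchange term is $gn$. The remaining first-order part has zero angular average, so it does not change the density at first order. Hence $\beta\mu_{\rm loc}=-\alpha+\beta\Sigma(0)+O(x^2)$, which gives the first two terms of Eq.~(\ref{eq:normal}).

Logarithms come from static modes with $\sqrt\alpha\ll k\lambda\ll1$, whose occupation is $n_{\mathbf k}=2mT/k^2$. Over this range $\int\dd k/k=\ell\equiv\frac12\ln(1/\alpha)$. There are two contributions at second order. The first is the collision diagram,
\begin{equation}
\Sigma_a(0)=-\frac{g^2T^2(2m)^3}{2}\int\frac{\dd^3k\,\dd^3p}{(2\pi)^6}\,
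\frac{(v_{\mathbf k}+v_{\mathbf p})^2}{k^2p^2|\mathbf k+\mathbf p|^2}.
\end{equation}
Let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf p$. The integral over $t=p/k$ is $\int_0^\infty\dd t/(1+2t\cos\vartheta+t^2)=\vartheta/\sin\vartheta$. At fixed $\vartheta$, averaging over orientations gives $\langle v_{\mathbf k}^2\rangle=1+\frac45\eps^2$ and $\langle v_{\mathbf k}v_{\mathbf p}\rangle=1+\frac45\eps^2P_2(\cos\vartheta)$. Using $\int_0^\pi\vartheta P_2(\cos\vartheta)\,\dd\vartheta=\pi^2/8$ we find
\begin{equation}
\beta\Sigma_a(0)=-\frac{16x^2\ell}{\pi}\int_0^\pi\dd\vartheta\,\vartheta
\Big[4+\frac85\eps^2\big(1+P_2(\cos\vartheta)\big)\Big]
=-32\pi x^2\ell\,\Big(1+\frac{\eps^2}{2}\Big).
\label{eq:Sa}
\end{equation}

The second contribution is absent for contact interactions. The anisotropic exchange energy is
\begin{equation}
\Sigma_{\rm ex}(\mathbf k)=2g\eps\int\frac{\dd^3q}{(2\pi)^3}\,P_2(q_z/q)\,\frac{2mT}{|\mathbf k-\mathbf q|^2}
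=\frac{3}{16}\,g\eps mT\,k\,P_2(k_z/k).
\end{equation}
To evaluate the convolution we Fourier transformed the product of $-3P_2(\cos\theta)/(4\pi r^3)$ and $1/(4\pi r)$, using the spherical Bessel integral $\int_0^\infty j_2(t)\,t^{-2}\dd t=\pi/16$. This energy changes the occupations by $\Delta n_{\mathbf k}=-(2m)^2T\,\Sigma_{\rm ex}(\mathbf k)/k^4$, which feeds back into the exchange term at zero momentum:
\begin{equation}
\beta\Sigma_b(0)=2\beta g\eps\int\frac{\dd^3k}{(2\pi)^3}\,P_2(k_z/k)\,\Delta n_{\mathbf k}
=-32\pi x^2\ell\;\frac{3\eps^2}{20}.
\label{eq:Sb}
\end{equation}
The sum of Eqs.~(\ref{eq:Sa}) and (\ref{eq:Sb}) gives the stated $K$.

No other diagram contributes to this logarithm. The vertex $v_{\mathbf q}$ is bounded and contains no length scale, so the power counting of the static theory is the same as for contact interactions \cite{Baym:1999,Arnold:2001b}. Each further order is ultraviolet convergent and brings a factor $x/\sqrt\alpha$. For fixed $\eps<1$ the transition occurs at the only scale of this theory, $|d|\sim x$, where the higher orders together contribute $O(x^2)$. Whatever the order of the transition, it therefore occurs at
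\begin{equation}
\beta\mu_{\rm loc}=2x(1+\delta)\Dc-32\pi Kx^2\ln(1/x)+O(x^2).
\label{eq:muc}
\end{equation}

\subsection{Condensed phase}
\label{sec:condensed}

For $\D>\Dc$ we introduce
\begin{equation}
y=2x(\D-\Dc),\qquad \sigma=\delta/x .
\end{equation}
The Bogoliubov (one-loop) contribution to $\beta\lambda^3f$ is $\langle\Phi(yv_{\mathbf q})\rangle$, where \cite{Lee:1958,Lima:2011,Aybar:2019}
\begin{equation}
\Phi(w)=\frac{2}{\sqrt\pi}\int_0^\infty\dd e\,\sqrt e\,
\Big[\ln\Big(2\sinh\frac{\sqrt{e^2+2ew}}{2}\Big)-\frac{e+w}{2}+\frac{w^2}{4e}\Big].
\label{eq:Phi}
\end{equation}
Here $e$ is the kinetic energy in units of $T$, and the last term renormalises $g$. We write $\Phi(w)=-\zeta(5/2)+\Dc w+\Psi(w)$. Adding the Hartree energy $x\delta\D^2$ and the exchange energy $x\Dc^2$ of the thermal atoms gives
\begin{equation}
\beta\lambda^3f=-\zeta(5/2)+x(1+\delta)(2\D\Dc-\Dc^2)+\frac{\sigma y^2}{4}
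+\langle\Psi(yv_{\mathbf q})\rangle+R ,
\label{eq:f}
\end{equation}
where $R$ collects the higher orders. We need two things: the size of $R$ near $\eps=1$, and the form of $\Psi$.

\emph{Size of the remainder.} Take $y$ of order one, so that $\D\approx y/2x\gg1$. Write the field as $\sqrt{n\rho}\,\ee^{i\phi}$ \cite{Popov:1987}, and measure lengths in units of $\lambda$ and imaginary time in units of $\beta$. The action becomes
\begin{equation}
S=\D\int_0^1\!\dd\tau\,\bigg\{\int\!\dd^3r\,\Big[i\rho\,\partial_\tau\phi
+\frac{\rho(\nabla\phi)^2+(\nabla\sqrt\rho)^2}{4\pi}\Big]
+x\D\int\!\frac{\dd^3q}{(2\pi)^3}\,v_{\mathbf q}|\rho_{\mathbf q}|^2\bigg\}.
\label{eq:S}
\end{equation}
Since $x\D$ is of order one, the $L$-loop term of $\beta\lambda^3f$ is of order $\D^{1-L}\sim x^{L-1}$. At two loops there is also the ultraviolet logarithm that renormalises the three-body coupling \cite{Wu:1959}. Thus
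\begin{equation}
R=O(x\ln x).
\label{eq:R}
\end{equation}

We must check that this counting survives at $\eps=1$, where $v_{\mathbf q}=3u^2$ vanishes on a plane. The static density propagator is proportional to $1/[\D(q^2+24\pi yu^2)]$. The soft modes therefore have $|q_z|\lesssim q^2/\sqrt y$ and phase-space volume $q^4/\sqrt y$. All static vertices in Eq.~(\ref{eq:S}) come from the gradient terms and scale as $\D q^2$. An $L$-loop diagram made of soft modes then scales as $(q^4/\sqrt y)^L(\D q^2)^{1-L}\propto q^{2L+2}$, and is infrared convergent.

A nonzero $\delta$, and the self-energy due to the other modes, add to $q^2$ a constant $q_0^2=O(|\delta|y+x\sqrt y)$. This needs resummation only for $q\lesssim q_0$. That region contributes $q_0^4/\sqrt y$ up to logarithms, which is $O(x^2)$ for $\delta=O(x)$. By the compressibility sum rule the resummed $q_0^2$ is proportional to $f''(n)$, which will be positive at the density we need. For $\delta=O(x)$, of either sign, we may therefore put $v_{\mathbf q}=3u^2$ inside $\Psi$ without affecting Eq.~(\ref{eq:R}).

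\emph{Form of $\Psi$.} Let $c_j=2e/(e^2+4\pi^2j^2)$. The product formula for $\sinh$ shows that the logarithm in Eq.~(\ref{eq:Phi}) exceeds its value at $w=0$ by $\frac12\sum_{j\in\mathbb Z}\ln(1+wc_j)$. Since $\sum_jc_j=\coth(e/2)$, the terms linear in $w$ add up to $\Dc w$. The rest of the $j=0$ term is
\[
\frac1{\sqrt\pi}\int_0^\infty\dd e\,\sqrt e\,\Big[\ln\Big(1+\frac{2w}e\Big)-\frac{2w}e\Big]
=-\frac{4\sqrt{2\pi}}3\,w^{3/2}.
\]
For the quadratic terms we use $\frac12\int_0^\infty c_j^2\,\dd j=1/4e$ and $\frac2{\sqrt\pi}\int_0^\infty\sqrt e\,c_j^2\,\dd e=3/\sqrt j$. Their total coefficient is $\frac32\lim_{M\to\infty}\big(2\sqrt M-\sum_{j=1}^Mj^{-1/2}\big)=-\frac32\zeta(1/2)$. Hence
\begin{equation}
\Psi(w)=-\frac{4\sqrt{2\pi}}3\,w^{3/2}-\frac32\zeta(1/2)\,w^2
+\frac2{\sqrt\pi}\sum_{j\ge1}\int_0^\infty\dd e\,\sqrt e\;\Lambda(wc_j),
\label{eq:Psi}
\end{equation}
with $\Lambda(t)=\ln(1+t)-t+t^2/2$.

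This representation has two consequences. First, $\Lambda(t)/t=\int_0^1\dd t'/(1+tt')-1+t/2$ is convex, so $\Psi(w)/w$ is strictly convex. Second, expanding $\Lambda$ and doing the resulting beta integrals gives the coefficient of $w^k$ for $k\ge3$:
\begin{equation}
\psi_k=(-1)^{k+1}\,\frac{2\sqrt2\,\pi^{1-k}}{k!}\,\zeta\Big(k-\frac32\Big)\,
\Gamma\Big(\frac k2+\frac34\Big)\Gamma\Big(\frac k2-\frac34\Big).
\label{eq:psik}
\end{equation}
The Taylor polynomials of $\ln(1+t)$ lie alternately above and below it for all $t>0$. Successive truncations of this series therefore bracket $\Psi$.

\section{Mechanism of BEC near the stability limit}
\label{sec:mechanism}

We now compare the two phases at the same chemical potential, taking $x\to0$ at fixed $\sigma$. Define $\eta$ by
\begin{equation}
\beta\mu_{\rm loc}=2x\,[(1+\delta)\Dc-\eta],
\label{eq:eta}
\end{equation}
and let $\Omega$ be the grand potential $\beta\lambda^3(f-\mu_{\rm loc}n)$ minus the reference value $-\zeta(5/2)-x(1+\delta)\Dc^2+2x\eta\Dc$.

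In the normal phase $\beta\lambda^3f=-\zeta(5/2)+d^3/12\pi+x(1+\delta)\D^2+O(x^2,d^4)$. For $\eta>0$ this gives
\begin{equation}
\Omega_{\rm n}\approx\min_{d>0}\Big[\frac{d^3}{12\pi}+x(1+\delta)d^2-2x\eta d\Big]=O\big((x\eta)^{3/2}\big).
\end{equation}
In the condensed phase Eq.~(\ref{eq:f}) gives
\begin{equation}
\Omega_{\rm c}(y)=y\,[\eta-H(y)]+R,\qquad
H(y)=-\frac1y\int_0^1\dd u\,\Psi(3u^2y)-\frac{\sigma y}4 .
\label{eq:Oc}
\end{equation}
From Eqs.~(\ref{eq:Psi}) and (\ref{eq:psik}),
\begin{equation}
H(y)=\sqrt{6\pi y}-\Big(3.94296+\frac\sigma4\Big)y-0.66821\,y^2+0.06690\,y^3-0.01411\,y^4+0.00380\,y^5-\dots
\label{eq:H}
\end{equation}

The function $H$ is strictly concave, because $\Psi(w)/w$ is strictly convex. It rises as $\sqrt y$ at small $y$. It tends to $-\infty$ at large $y$, where $\Psi$ grows as the Lee-Huang-Yang term $w^{5/2}$. For every real $\sigma$ it therefore has a single maximum,
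\begin{equation}
h(\sigma)=\max_{y>0}H(y)=H(y_*)>0,\qquad h'(\sigma)=-y_*/4 .
\label{eq:h}
\end{equation}
For $\sigma=0$, Eq.~(\ref{eq:H}) gives $y_*=0.2578$ and $h=1.1446$. Other values are listed in Table~\ref{tab}.

Both $\Omega_{\rm n}$ and $R$ vanish as $x\to0$. For $\eta>h$ the function $y[\eta-H(y)]$ is positive and the normal phase is stable. For $\eta<h$ it is negative near $y_*$ and the condensed phase is stable. The transition is thus at
\begin{equation}
\eta=h(\sigma)+O(x\ln x).
\label{eq:coex}
\end{equation}
There the phase-space density jumps from just below $\Dc$ to about $y_*/2x$, so the transition is first order. The dense phase is locally stable, since $\Omega_{\rm c}''(y_*)=-y_*H''(y_*)>0$ to leading order. This is the condition $f''>0$ needed in Sec.~\ref{sec:condensed}.

Two kinds of competing state remain to be considered. The first are uniform states in or just above the critical region, where neither expansion is accurate. The critical region has $\eta=O(x\ln x)$ by Eq.~(\ref{eq:normal}), and weakly condensed states have $\eta=(yH)'=O(\sqrt y)\ll1$ by Eq.~(\ref{eq:Oc}). None of these states exists at $\eta\approx h$, which is why no non-perturbative input is needed.

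The second are dense modulated states. At $\delta=0$ the static part of Eq.~(\ref{eq:S}) is a sum of non-negative terms multiplied by $\D\sim1/x$. A dense state can compete only if these terms are small, so its density must vary slowly and be almost independent of $z$. Its free energy is then the integral of $f$ plus non-negative terms, and cannot lie below the common tangent.

The excited states are thus never saturated in Einstein's sense. Condensation begins at $\alpha\approx2xh>0$, and further atoms enter columns of dense condensate while the surrounding gas stays at fixed density.

\begin{table}[t]
\caption{Coefficients near $\eps=1$, from Eq.~(\ref{eq:H}), as functions of $\sigma=(1-\eps)\lambda_0/a$. The homogeneous shift is $A\sqrt{x_0}+Bx_0$. In a trap, $Cx_0$ is added to the MF shift.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccccc}
$\sigma$ & $y_*$ & $h$ & $A$ & $B$ & $C$\\ \hline
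$-10$ & 0.808 & 2.331 & 1.953 & $-0.05$ & 2.126\\
$0$ & 0.258 & 1.145 & 1.369 & $-1.25$ & 1.044\\
$10$ & 0.109 & 0.723 & 1.088 & $-1.86$ & 0.660\\
$50$ & 0.017 & 0.286 & 0.685 & $-2.63$ & 0.261\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Transition temperature}
\label{sec:Tc}

We define $T_c$ as the temperature at which a condensate first appears in equilibrium, on cooling at fixed density or atom number.

\subsection{Homogeneous gas with $1-\eps$ of order $a/\lambda$}

Equations~(\ref{eq:normal}), (\ref{eq:eta}) and (\ref{eq:coex}) give $\alpha=2x(h-d)+O(x^2\ln x)$ at the transition. Solving this together with Eq.~(\ref{eq:d}), we find that the critical phase-space density is lowered by
\begin{equation}
d=\sqrt{8\pi hx}-[4\pi-2\zeta(1/2)h]\,x+O(x^{3/2}\ln x).
\label{eq:dc}
\end{equation}

At fixed density the shift $t=\dT/\To$ obeys $(1+t)^{-3/2}=1-d/\Dc$, so $t=\frac23(d/\Dc)+\frac59(d/\Dc)^2+\dots$. We also have $x=x_0\sqrt{1+t}$. Since $\delta$ is fixed, Eq.~(\ref{eq:h}) gives $\dd\ln(xh)/\dd\ln x=1+\sigma y_*/4h$. Combining these relations,
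\begin{equation}
\frac{\dT}{\To}=A\sqrt{x_0}+Bx_0+O(x_0^{3/2}\ln x_0),
\label{eq:main}
\end{equation}
where, with $h$ and $y_*$ evaluated at $\sigma=\delta/x_0$,
\begin{equation}
A=\frac{2\sqrt{8\pi h}}{3\zeta(3/2)},\qquad
B=A^2\Big(\frac32+\frac{\sigma y_*}{16h}\Big)-\frac{8\pi-4\zeta(1/2)h}{3\zeta(3/2)} .
\end{equation}
In particular, at $\eps=1$,
\begin{equation}
\frac{\dT}{\To}\approx1.369\,\sqrt{\frac a{\lambda_0}}-1.25\,\frac a{\lambda_0}.
\end{equation}

For non-negative potentials of finite range, a square root of $a/\lambda_0$ is known as a rigorous upper bound on the shift \cite{Seiringer:2009}, although the true shift is believed to be linear. Those theorems do not cover dipolar potentials. Here the square root is the actual leading behaviour.

\subsection{Crossover to a linear shift}
\label{sec:window}

To connect Eq.~(\ref{eq:main}) with Eq.~(\ref{eq:oldU}) we take $x\to0$ first and then let $\delta$ be small and positive. Now $\sigma\to\infty$ and $H\to\sqrt{6\pi y}-\sigma y/4$, so
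\begin{equation}
y_*=24\pi x^2/\delta^2,\qquad h=6\pi x/\delta .
\label{eq:largesigma}
\end{equation}
Since $y_*\ll1$, both phases are described by the static theory and the errors must be counted again. In the condensed phase the relevant momenta are $q\lambda\sim\sqrt y$, and the loop parameter is $x/\sqrt{y_*}\sim\delta$. In the normal phase it is $x/\sqrt\alpha\sim\sqrt\delta$. Both are small.

The static theory depends on its ultraviolet cutoff only through additive shifts of $f$, $\D$ and $\mu$, and these are the same in both phases. The shift of $\D$ is $\Dc$, which we have already subtracted in defining $y$. The logarithmic shift of $\mu$ is that of Sec.~\ref{sec:normal}, with the infrared scale $\sqrt\alpha$ replaced by $\sqrt y$. Multiplying it by $\D-\Dc=y/2x$ gives, apart from a constant common to both phases,
\begin{equation}
R=-8\pi Kxy\ln(1/y)+O(xy).
\end{equation}
The replacement $v_{\mathbf q}\to3u^2$ costs $O(\delta y_*^{3/2})=O(xy_*)$, and $\Omega_{\rm n}=O(\sqrt\delta\,xy_*)$ is smaller still. Equation~(\ref{eq:Oc}) then places the transition at $\eta=h+8\pi Kx\ln(1/y_*)+O(x)$.

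We insert this in Eq.~(\ref{eq:normal}), with $\alpha=d^2/4\pi$ and $y_*/\alpha\approx2/\delta$. The result is
\begin{equation}
(d+4\pi x)^2=16\pi^2x^2\Big[\frac3\delta-4K\ln\frac1\delta+O(1)\Big],
\end{equation}
where we may set $K=33/20$. Hence
\begin{equation}
\lim_{x_0\to0}\frac{\dT}{x_0\To}=\frac{8\pi}{3\zeta(3/2)}
\bigg[\sqrt{\frac3\delta}-1-\frac{11}{10}\sqrt{3\delta}\,\ln\frac1\delta+O(\sqrt\delta)\bigg].
\label{eq:window}
\end{equation}
The first two terms agree with the large-$\sigma$ limit of Eq.~(\ref{eq:main}). The coefficient of the linear shift diverges as $\eps\to1$, so the independence of $\eps$ found for many components \cite{Ladovrechis:2026} does not extend to the single-component gas.

\subsection{Harmonically trapped gas}

Let $s^2=\beta U=\sum_i\tilde r_i^2$, with $\tilde r_i=(\beta m/2)^{1/2}\omega_ir_i$, and let $b_i$ be the components of the dipole direction along the trap axes. On any function of $\hat{\mathbf k}\cdot\tilde{\mathbf r}$, with $\hat{\mathbf k}$ a unit vector, $\Qop$ acts as multiplication by
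\begin{equation}
Q_{\hat{\mathbf k}}=\frac{3\big(\sum_ib_i\omega_i\hat k_i\big)^2}{\sum_i\omega_i^2\hat k_i^2}.
\end{equation}
We write $Q=\langle Q_{\hat{\mathbf k}}\rangle$, which is $1$ for a spherical trap and $0$ for a long trap parallel to the dipoles. For functions $G_1$, $G_2$ of $s$ alone, Fourier transformation gives
\begin{equation}
(\Qop G_1)(0)=Q\,G_1(0),\qquad \int G_2\,\Qop G_1=Q\int G_2G_1 .
\label{eq:Qrules}
\end{equation}

We write the global chemical potential at the transition as $\beta\mu=2x(1+\delta+\eps Q)\Dc-\Delta$, where the first term is the MF value. Evaluating Eq.~(\ref{eq:muloc}) at the trap centre,
\begin{equation}
\Delta=2x\eta+2x\eps\,[Q\Dc-(\Qop\D)(0)],
\label{eq:Delta}
\end{equation}
with $\eta$ at its transition value.

Up to the transition the whole cloud is normal. By Eqs.~(\ref{eq:muloc}) and (\ref{eq:normal}), to first order $\alpha(\mathbf r)=s^2-\beta\mu+2x(1+\delta+\eps\Qop)\D$. We expand $g_{3/2}(\ee^{-\alpha})$ about $\alpha=s^2$ and integrate over space using Eq.~(\ref{eq:Qrules}):
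\begin{equation}
\frac{N\omega_1\omega_2\omega_3}{T^3}=\zeta(3)+2x(1+\delta+\eps Q)\,I-\zeta(2)\Delta+O(x^2,\Delta^2\ln\Delta).
\end{equation}
Here $I=\zeta(2)\zeta(3/2)-\sum_{j,k\ge1}j^{-1/2}k^{-3/2}(j+k)^{-3/2}=3.089$ is the constant of Ref.~\cite{Giorgini:1996}. The $O(x^2)$ term contains no $\ln x$. Indeed, at $\Delta=0$ the first-order change of $\alpha$ is $O(xs)$, so the second-order density is $O(x^2s^{-1}\ln s)$, which is integrable at the centre. The region $s\lesssim x$, where this expansion fails, contributes only at higher order. Solving for $T$,
\begin{equation}
\frac{\dT}{\To}=b_1^{\rm MF}x_0+\frac{\zeta(2)}{3\zeta(3)}\,\Delta+O(x_0^2,\Delta^2\ln\Delta),
\qquad b_1^{\rm MF}=-3.426\Big[1+\frac\eps2(Q-1)\Big].
\label{eq:trap}
\end{equation}
The first term is the known result \cite{Glaum:2007}. It remains to find $\Delta$.

\emph{Fixed $\eps<1$.} Equation~(\ref{eq:muc}) gives $2x\eta=32\pi Kx^2\ln(1/x)+O(x^2)$. The second term of Eq.~(\ref{eq:Delta}) supplies another logarithm. For $x\ll s\ll1$ the ideal profile has a cusp, $\D\approx\Dc-2\sqrt\pi\,s$. The resulting first-order change of $\alpha$ is $-4\sqrt\pi\,x(1+\delta+\eps\Qop)s$. Multiplying by $\partial\D/\partial\alpha=-\sqrt\pi/s$ gives the density correction
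\begin{equation}
\D_1=4\pi x\Big[1+\delta+\eps\,\frac{\Qop s}{s}\Big],\qquad
\Qop s=2\big\langle Q_{\hat{\mathbf k}}\,|\hat{\mathbf k}\cdot\tilde{\mathbf r}|\big\rangle_{\hat{\mathbf k}} ,
\end{equation}
where we used $s=2\langle|\hat{\mathbf k}\cdot\tilde{\mathbf r}|\rangle_{\hat{\mathbf k}}$. This correction depends only on the direction of $\mathbf r$. Its integral against the $1/r^3$ kernel of $\Qop$ is therefore logarithmic:
\begin{equation}
(\Qop\D)(0)=Q\Dc-24\pi\eps Jx\ln\frac1x+O(x),\qquad
J=\Big\langle P_2(\cos\theta)\,\frac{\Qop s}{s}\Big\rangle_{\hat{\mathbf r}} .
\end{equation}
The maximum of $\mu_{\rm loc}$ may lie off centre, at $s=O(x)$, but this changes $\Delta$ only by $O(x^2)$. Collecting terms,
\begin{equation}
\frac{\dT}{\To}=b_1^{\rm MF}x_0+\frac{32\pi\zeta(2)}{3\zeta(3)}
\Big[1+\Big(\frac{13}{20}+\frac32J\Big)\eps^2\Big]x_0^2\ln\frac1{x_0}+O(x_0^2).
\label{eq:traplog}
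\end{equation}
The prefactor is $45.86$, so $\eps=0$ reproduces Eq.~(\ref{eq:oldT}). In a spherical trap $\Qop r=3\partial_z^2(r^3/12)=r[1+P_2(\cos\theta)/2]$. Then $J=1/10$ and the square bracket is $1+4\eps^2/5$. The dipoles have no effect on the linear term in such a trap, so this logarithm is their leading effect on $T_c$.

\emph{$1-\eps$ of order $x$.} Now $\eta=h+O(x\ln x)$, and the cusp is rounded at $s\sim\sqrt x$. The curvature of the dipolar potential is only $O(\sqrt x)$ relative to that of the trap, so $\mu_{\rm loc}$ is largest at the centre. The profile is a function of $s$ up to corrections of order $x$, and Eq.~(\ref{eq:Qrules}) gives $(\Qop\D)(0)=Q(\Dc-d)+O(x\ln x)$. Thus $\Delta=2x(h+Qd)+O(x^2\ln x)$, and with Eq.~(\ref{eq:dc}),
\begin{equation}
\frac{\dT}{\To}=(b_1^{\rm MF}+C)\,x_0+\frac{2\zeta(2)}{3\zeta(3)}\,Q\sqrt{8\pi h}\;x_0^{3/2}+O(x_0^2\ln x_0),
\qquad C=\frac{2\zeta(2)}{3\zeta(3)}\,h .
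\label{eq:trapnear}
\end{equation}
At $\eps=1$ we have $C=1.044$. The linear coefficient changes from $-3.426$ to $-2.382$ in a spherical trap, and from $-1.713$ to $-0.669$ in a long trap parallel to the dipoles.

The usual argument that MF theory is exact at linear order assumes that fluctuations shift $\beta\mu$ at the transition only at order $x^2$. By Eq.~(\ref{eq:largesigma}) that shift grows as $12\pi x^2/(1-\eps)$, and it becomes linear in $x$ at the stability limit. Note that $C$ does not depend on the orientation of the dipoles. It cancels when two orientations are compared, as in Ref.~\cite{Krstajic:2025}.

\section{Behaviour near the transition}
\label{sec:critical}

Close to $\eps=1$ the gas condenses before it reaches its critical region. The correlation length of the normal phase at the transition is finite,
\begin{equation}
\xi\approx\frac{\lambda}{\sqrt{4\pi\alpha}}\approx\frac{\lambda}{\sqrt{8\pi hx}},
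\end{equation}
and is parametrically shorter than the length $\lambda/x$ beyond which XY fluctuations would set in. At fixed $\sigma$ the depletion of the dense phase is of order $\lambda^{-3}$, a fraction $O(x)$ of its density. The condensate density therefore jumps to
\begin{equation}
n_0\approx\frac{y_*}{2a\lambda^2}.
\end{equation}
At $\eps=1$ these expressions give $\xi\approx0.186\,\lambda\sqrt{\lambda/a}$ and $n_0\approx0.129/(a\lambda^2)$.

The results near $\eps=1$ need rather weak interactions to be quantitatively accurate. At $\eps=1$ the logarithm in Eq.~(\ref{eq:normal}), which is one part of the first omitted order, changes $\alpha$ by a fraction of about $36\,x\ln(1/x)$. This is a quarter at $x=10^{-3}$, and at $x\sim10^{-2}$ the expansion is no longer reliable. Likewise, the third term of Eq.~(\ref{eq:window}) is small compared with the first only if $\delta$ is a few percent or less.

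The sample must also be large. The gradient and dipolar energies per atom in a column of condensate must be less than $xT$, which requires a width above $\lambda/\sqrt x$ and a length above $\lambda/x$. In a trap the potential must vary by less than $xT$ over these distances.

\section{Conclusion and Outlook}

We have extended the beyond-MF theory of the BEC temperature to gases with both contact and dipolar interactions. In a harmonic trap, Eq.~(\ref{eq:traplog}) gives the leading correction to the linear shift throughout the range $0\le\eps<1$. Near $\eps=1$ the three standard conclusions for contact interactions all change. The homogeneous shift becomes a square root with a calculable coefficient, the trapped shift departs from MF theory at linear order, and the transition is first order.

Some questions remain open. We have not improved the non-perturbative constants at $\eps=0$. At intermediate $\eps$, the linear coefficient for the homogeneous gas and the constant under the logarithm in a trap would need new classical-field simulations. If the XY transition survives at small $\eps$, as we expect, the order of the transition must change at some $\eps<1$, and such simulations could also locate that point. Beyond it, a gas cooled through $T_c$ should condense by nucleation, and it would be interesting to see how this replaces Kibble-Zurek scaling.

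\end{document}
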